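\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}

\begin{document}

\title{{\bf Planar relative cliques of oriented and colored mixed graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A relative clique of an oriented graph is a set of vertices any two of which are adjacent or joined by a directed path of length~2. The middle vertex of this path may lie outside the set. Nandy, Sen and Sopena proved that a planar oriented clique has at most 15 vertices and described the extremal case. For relative cliques, the best known upper bound was 32.

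We prove that the oriented relative clique number of planar graphs is 15, with the same extremal structure. More generally, we consider planar graphs with $n$ colors of arcs and $m$ colors of edges, where $p=2n+m\ge 2$. We show that their relative cliques have at most $3p^2+p+1$ vertices, and we describe all those of this order. We also show that every relative clique with more than $3p^2+2$ vertices is dominated by a single vertex. Both bounds are tight for all $(n,m)$.
\end{abstract}

\section{Introduction and statement of results}

An \textit{oriented graph} is obtained from a simple graph by giving a direction to each edge. Its \textit{oriented chromatic number} is the least order of an oriented graph to which it admits a homomorphism. This notion goes back to Courcelle~\cite{courcelle}. Its maximum over planar graphs is at most 80, by Raspaud and Sopena~\cite{rs}, and at least 18, by Marshall~\cite{marshall}.

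No homomorphism can identify two vertices that are adjacent or joined by a directed 2-path. A set of vertices in which every pair is of this kind is a \textit{relative clique}. If the whole vertex set is a relative clique, then the graph is an \textit{absolute clique}, or \textit{oclique}. For a family $\mathcal F$ of graphs, $\omega_{ro}(\mathcal F)$ denotes the largest order of a relative clique in an orientation of a member of $\mathcal F$. We write $\mathcal P_3$ for the family of planar graphs.

Klostermeyer and MacGillivray~\cite{km} showed that planar ocliques have at most 36 vertices and conjectured that the right value is 15. This was proved by Sen~\cite{sen}, and the extremal case was settled in~\cite{nss}. Let $\overrightarrow{O}$ consist of two disjoint directed 2-paths and a vertex which is an out-neighbor of all vertices of the first path and an in-neighbor of all vertices of the second. Let $\overrightarrow{P}$ be obtained in the same way from two disjoint copies of $\overrightarrow{O}$ and a new vertex.

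\begin{theorem}[Nandy, Sen and Sopena~\cite{nss}]\label{th nss}
Planar ocliques have at most $15$ vertices, and those with $15$ vertices have $\overrightarrow{P}$ as a spanning subgraph.
\end{theorem}

The same paper proposed the study of $\omega_{ro}(\mathcal P_3)$. Das, Prabhu and Sen~\cite{dps} proved that $\omega_{ro}(\mathcal P_3)\le 32$, and Das, Nandi and Sen~\cite{dns} proved that the value for triangle-free planar graphs is 10. A relative clique need not induce a graph of diameter~2. Hence the domination theorem on which the proof of Theorem~\ref{th nss} is based does not apply to it directly.

These questions extend to the colored mixed graphs of Ne\v{s}et\v{r}il and Raspaud~\cite{nr}. An \textit{$(n,m)$-graph} is a simple graph in which each edge is either directed and given one of $n$ colors, or left undirected and given one of $m$ colors. Thus oriented graphs are the $(1,0)$-graphs. A neighbor $u$ of a vertex $v$ has one of
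\[ p=2n+m \]
possible \textit{types at $v$}, according to the color and the direction of $uv$. A 2-path $uvw$ is \textit{special} if $u$ and $w$ have different types at $v$. Two vertices \textit{see} each other if they are adjacent or joined by a special 2-path. A \textit{relative clique} is a set of vertices which pairwise see each other, and absolute cliques are defined as before. We always assume $p\ge 2$.

Bensmail, Duffy and Sen~\cite{bds} constructed planar absolute cliques of order $3p^2+p+1$ and conjectured that there are no larger ones. This has been confirmed.

\begin{theorem}[Bandopadhyay, Sen and Taruni~\cite{bst}]\label{th bst}
A planar $(n,m)$-graph which is an absolute clique has at most $3p^2+p+1$ vertices.
\end{theorem}

For planar relative cliques and general $p$, the best upper bound that we know of is $42p^2+O(1)$~\cite{cdnrs,dnrs}. Our main result shows that every large planar relative clique is dominated by one vertex.

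\begin{theorem}\label{th dom}
Let $R$ be a relative clique of a planar $(n,m)$-graph $G$. If $|R|>3p^2+2$, then some vertex of $G$ is equal or adjacent to every vertex of $R$. For every $(n,m)$, this is false for $|R|=3p^2+2$.
\end{theorem}

From this we obtain the exact maximum and all extremal relative cliques. Call an $(n,m)$-graph \textit{standard} if it is built as follows. Take a vertex $x$, a vertex $z_\alpha$ for each type $\alpha$, and a special 2-path $T_{\alpha\beta}$ for each ordered pair of types $(\alpha,\beta)$, all disjoint. Make $z_\alpha$ and the vertices of $T_{\alpha\beta}$ neighbors of type $\alpha$ at $x$. Make the vertices of $T_{\alpha\beta}$ neighbors of type $\beta$ at $z_\alpha$. The only standard oriented graph is $\overrightarrow{P}$.

\begin{theorem}\label{th max}
The maximum order of a relative clique in a planar $(n,m)$-graph is $3p^2+p+1$. Every relative clique of this order induces a graph with a standard spanning subgraph. In particular, it induces an absolute clique.
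\end{theorem}

\begin{corollary}\label{cor}
We have $\omega_{ro}(\mathcal P_3)=15$. Every relative clique of order $15$ in an oriented planar graph is the vertex set of a copy of $\overrightarrow{P}$.
\end{corollary}

Theorem~\ref{th max} contains Theorems~\ref{th nss} and~\ref{th bst}, and its proof uses neither of them. It does use ideas from earlier work. The decomposition along two vertices with many common neighbors comes from~\cite{nss}. The count of common neighbors by pairs of types, with a few exceptions, comes from~\cite{bst}, as does the pairing of type classes in Lemma~\ref{lem many}. Lemma~\ref{lem class} extends the outerplanar bound of~\cite{bds}. Reductions on the vertices outside the clique appear in~\cite{cdnrs}. Arguments with short separating cycles were used for related uncolored problems by Hell and Seyffarth~\cite{hs} and by Cranston~\cite{cranston}. In particular, Cranston finds a third dominating vertex, as we do in Claim~\ref{cl linear}, but for much larger sets.

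Section~\ref{sec prelim} contains the notation and three lemmas on plane graphs. Theorems~\ref{th dom} and~\ref{th max} are proved in Sections~\ref{sec dom} and~\ref{sec max}, and Section~\ref{sec conclusion} ends with a question.

\section{Preliminaries}\label{sec prelim}

Adjacency, paths and cycles in an $(n,m)$-graph refer to its underlying graph. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A set $D$ of vertices \textit{dominates} $R$ if $R\subseteq\bigcup_{v\in D}N[v]$. An edge dominates $R$ if its two ends do. A path is \textit{short} if it has length at most~2. The only outside result we need, apart from basic facts on planarity, is the following.

\begin{theorem}[Goddard and Henning~\cite{gh}]\label{th gh}
With the exception of one graph on nine vertices, every planar graph of diameter~$2$ is dominated by two vertices.
\end{theorem}

Planar graphs are drawn on the sphere. A cycle has two \textit{sides}, which are open discs. It \textit{separates} two vertices if they lie on different sides. We use the following facts, the first one mostly without mention.

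\begin{enumerate}[(P1)]
\item If a cycle separates $u$ from $v$, then every short path from $u$ to $v$ has a middle vertex on the cycle.
\item If $a,b,c,d$ are neighbors of $x$ in this cyclic order, then every $a$--$c$ path in $G-x$ meets every $b$--$d$ path in $G-x$.
\item Two vertices on the same side of a cycle have at most two common neighbors on the cycle.
\item Suppose that several vertices on a side $D$ of a cycle are adjacent to both ends of an edge $xc$ of the cycle. Then they can be ordered $u_1,u_2,\dots$ so that $u_i$ is inside the triangle $xcu_j$ whenever $i<j$. Here ``inside'' means the side contained in $D$.
\end{enumerate}

A \textit{ladder} consists of two vertices $x,y$, its \textit{poles}, and some common neighbors $c_0,\dots,c_{k-1}$ of them, its \textit{rungs}. The rungs are listed in cyclic order around $x$, with indices modulo $k$. For $k\ge2$, the paths $xc_iy$ cut the sphere into $k$ \textit{regions}. The region $F_i$ is bounded by $xc_iyc_{i+1}$. The rungs $c_{i-1},c_i,c_{i+1},c_{i+2}$ are \textit{near} $F_i$. A short path is \textit{local} if it avoids both poles.

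\begin{lemma}\label{lem ladder}
In a ladder with $k\ge4$ rungs, the following hold.
\begin{enumerate}[{\rm (a)}]
\item If a local path joins vertices in two different regions, then these regions are consecutive and the middle vertex is their common rung.
\item A local path from $v\in F_i$ to a rung ends at a rung near $F_i$. If it ends at $c_{i+2}$, it is $vc_{i+1}c_{i+2}$. If it ends at $c_{i-1}$, it is $vc_ic_{i-1}$.
\item Let $Y$ be a set of rungs pairwise joined by local paths. If $k\ge6$ or the poles are adjacent, then $|Y|\le3$. If the poles are adjacent and $|Y|=3$, then $Y$ consists of consecutive rungs forming a path, and this is the only local path between its ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge lies in the closure of a region. This gives (a) and (b), and shows that rungs joined by a local path are at cyclic distance at most~2. For $k\ge6$, the set $Y$ therefore lies within three consecutive rungs, or else $k=6$ and $Y$ consists of three alternate rungs. If $xy$ is an edge, number the rungs so that it lies in $F_{k-1}$. For $0\le i<j<l<k$, the triangle $xyc_j$ separates $c_i$ from $c_l$. So a local path from $c_i$ to $c_l$ contains every such $c_j$, and (c) follows.
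\end{proof}

\begin{lemma}\label{lem disc}
Let $G$ be a plane graph and let $X\subseteq N(x)$ with $|X|\ge6$. Suppose that any two vertices of $X$ are joined by a short path in $G-x$. Then one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $X\subseteq N[z]$ for some vertex $z\ne x$.
\item $|X|=6$, the vertices of $X$ in their cyclic order around $x$ form a cycle, and no edge of this cycle dominates $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a vertex $z\neq x$ with four neighbors in $X$. Take $a_0,\dots,a_5\in X$ in cyclic order. By (P2), short paths in $G-x$ from $a_0$ to $a_3$ and from $a_1$ to $a_4$ meet. If they have the same middle vertex, we take it as $z$. Otherwise one of them passes through an end of the other, so after renumbering $a_1a_3$ is an edge. The triangle $xa_1a_3$ separates $a_2$ from $a_0,a_4,a_5$. Hence one of $a_1,a_3$ is adjacent to $a_2$ and to two of these three vertices, and we take it as $z$.

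Consider the ladder with poles $x,z$ and rungs $N(z)\cap X$. Suppose that $Y=X\setminus N[z]$ contains a vertex $v$, say in $F_0$. Local paths join $v$ to all rungs. By Lemma~\ref{lem ladder}(b), there are exactly four rungs, and $vc_1c_2$ and $vc_0c_3$ are paths. The same reasoning applies to every vertex of $Y$. By (P3) and Lemma~\ref{lem ladder}(a), the vertices of $Y$ lie in distinct and pairwise consecutive regions. So $|Y|\le2$.

If $Y=\{v\}$, then $z\in X$. The edge $xz$ cannot cross the path $c_3c_0vc_1c_2$, so it lies in $F_2$. Thus $X$ forms the cycle $zc_3c_0vc_1c_2$, and each of $c_3,v,c_2$ has only two neighbors in $X$.

If $Y=\{v,v'\}$, we may assume $v'\in F_1$. Then $c_0c_1c_2c_3$ is a cycle separating $x$ from $z$, so $z\notin X$. Thus $X$ forms the cycle $c_3c_0vc_1v'c_2$, and each of $c_3,v,v'$ has only two neighbors in $X$.

In both cases, every edge of the 6-cycle fails to dominate one of the three listed vertices.
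\end{proof}

\begin{lemma}\label{lem class}
Let $G$ be a plane $(n,m)$-graph, and let $X\subseteq N(x)$ be a relative clique of $G-x$.
\begin{enumerate}[{\rm (a)}]
\item We have $|X|\le3p+1$. If $X\subseteq N(z)$ for some $z\neq x$, then $|X|\le3p$.
\item If $|X|=3p+1$, then some $z\in X$ is adjacent to all other vertices of $X$. For each type $\beta$, the vertices of $X$ of type $\beta$ at $z$ form a special 2-path. They are consecutive in the ladder with poles $x,z$ and rungs $X\setminus\{z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|X|>3p\ge6$. By Lemma~\ref{lem disc}, some $z\ne x$ dominates $X$. Take any such $z$, and consider the ladder with poles $x,z$ and rungs $X\setminus\{z\}$. Two rungs of the same type at $z$ see each other by a local path. By Lemma~\ref{lem ladder}(c), each type occurs at most three times. Hence $z\in X$ and each type occurs exactly three times. As $xz$ is an edge, the last part of Lemma~\ref{lem ladder}(c) gives (b).
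\end{proof}

\section{Proof of Theorem~\ref{th dom}}\label{sec dom}

We begin with the tightness. Take two non-adjacent vertices $x,y$ and, for each pair of types $(\alpha,\beta)$, a special 2-path whose vertices have type $\alpha$ at $x$ and type $\beta$ at $y$. This graph is planar. The vertices $x$ and $y$ see each other through any vertex with $\alpha\ne\beta$, and it is clear that all other pairs see each other. So this is an absolute clique of order $3p^2+2$, and no vertex dominates it.

For the rest of the section, $R$ is a relative clique of a plane $(n,m)$-graph $G$. The theorem follows from Lemmas~\ref{lem many} and~\ref{lem few} below.

\begin{lemma}\label{lem many}
If some two vertices of $G$ have at least five common neighbors in $R$, and no vertex dominates $R$, then $|R|\le3p^2+2$.
\end{lemma}

\begin{proof}
Choose $x,y$ so that $C=R\cap N(x)\cap N(y)$ is as large as possible, and let $k=|C|\ge5$. Consider the ladder with poles $x,y$ and rungs $C$. By Lemma~\ref{lem ladder}(b), no vertex in a region is joined to all rungs by local paths. So $\{x,y\}$ dominates $R$. Hence $R\setminus\{x,y\}$ is the disjoint union of $C$, a set $U\subseteq N(x)\setminus N(y)$ and a set $W\subseteq N(y)\setminus N(x)$. We must show that
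\[ T=|C|+|U|+|W|\le 3p^2. \]

Let $A_\alpha$ be the set of vertices of $C\cup U$ of type $\alpha$ at $x$, and let $U_\alpha=A_\alpha\cap U$. Let $B_\beta$ be the set of vertices of $C\cup W$ of type $\beta$ at $y$, and let $W_\beta=B_\beta\cap W$. The following pairs can see each other only by local paths:
\begin{itemize}
\item a vertex of $U$ and a vertex of $W$;
\item a vertex of $U_\alpha$ and another vertex of $A_\alpha$, and likewise for $W_\beta$ and $B_\beta$;
\item two rungs in the same set $A_\alpha\cap B_\beta$.
\end{itemize}
Moreover, (P3) gives:
\begin{equation}\label{eq one}
\text{two rungs have at most one common neighbor in each of $U$ and $W$.}
\end{equation}

\begin{claim}\label{cl 3p}
For all types $\alpha,\beta$, we have $|A_\alpha|\le3p$ and $|B_\beta|\le3p$.
\end{claim}

\begin{claimproof}
Suppose $|A_\alpha|>3p$. Apply Lemma~\ref{lem class} to $A_\alpha$, and consider the resulting ladder with poles $x,z$, which has $3p\ge6$ rungs. Choose $b\in R\setminus N[x]$. Then $b\in N[y]$, and $b$ lies in a region $F$ of this ladder. By Lemma~\ref{lem ladder}(b), $b$ is adjacent to $z$, and the three rungs having the same type as $b$ at $z$ are near $F$. They are consecutive and form a path, so the two rungs $a,a'$ bounding $F$ are adjacent. Hence the triangle $zaa'$ separates $b$ from $x$. As $y\in N[b]$ and $y\notin A_\alpha$, it also separates $y$ from $x$. This gives $k\le3$, a contradiction. The bound on $B_\beta$ is symmetric.
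\end{claimproof}

\begin{claim}
If $|U|\le1$ or $|W|\le1$, then $T\le3p^2$.
\end{claim}

\begin{claimproof}
We have $T=|W|+\sum_\alpha|A_\alpha|=|U|+\sum_\beta|B_\beta|$. By Claim~\ref{cl 3p} and symmetry, it suffices to rule out the case where $U\neq\emptyset$, $W=\{w\}$ and $|A_\alpha|=3p$ for all $\alpha$. Say $w\in F_0$. Then $U\subseteq F_{-1}\cup F_0\cup F_1$.

If $U_\alpha\ne\emptyset$, then all rungs in $A_\alpha$ are near $F_0$. Indeed, suppose one is not. Each vertex of $U_\alpha$ is joined by local paths to this rung and to $w$. So it lies in $F_{-1}$ or $F_1$ and is adjacent to both rungs of its region. By Lemma~\ref{lem ladder}(a), $U_\alpha$ does not meet both regions. Thus $|U_\alpha|=1$ by~\eqref{eq one}, and $|A_\alpha|\le5$ by Lemma~\ref{lem ladder}(b), a contradiction.

Some rung is not near $F_0$, so $A_\gamma\subseteq C$ for some $\gamma$. Hence $k\ge6$. By Lemma~\ref{lem ladder}(c), exactly three rungs of $A_\gamma$ have the same type as $w$ at $y$. They are near $F_0$, and no local path joins $c_{-1}$ to $c_2$. So we may assume that they are $c_{-1},c_0,c_1$, and then $c_{-1}c_0c_1$ is a path. The triangle $yc_0c_1$ separates $w$ from $U$, so $U\subseteq N(c_0)\cup N(c_1)$.

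Take $\alpha$ with $U_\alpha\ne\emptyset$. Then $A_\alpha\cap C\subseteq\{c_2\}$, so $|U_\alpha|\ge3p-1\ge5$. Write $\{c_0,c_1\}=\{c,c'\}$, where $c$ has at least three neighbors in $U_\alpha$. Suppose that some $u\in U_\alpha$ is not adjacent to $c$, and hence is adjacent to $c'$. By Lemma~\ref{lem ladder}(a), the three neighbors of $c$ lie in $F_0$. Order them $u_1,u_2,u_3$ as in (P4). Both triangles $xcu_2$ and $xcu_3$ separate $u_1$ from $u$, so no local path joins them. This contradiction shows that $U_\alpha\subseteq N(c)$.

By Lemma~\ref{lem ladder}(c) with poles $x,c$, at most three vertices of $U_\alpha$ have any given type at $c$. For at least one type, these vertices cannot see $w$ through $c$. They are then adjacent to $c'$, so by~\eqref{eq one} there is at most one of them. Hence $|U_\alpha|\le3(p-1)+1$, a contradiction.
\end{claimproof}

From now on $|U|,|W|\ge2$. Let $S=U\cup W$. Suppose that two vertices of $S$ lie in distinct, non-consecutive regions. By Lemma~\ref{lem ladder}(a), both are in $U$ or both are in $W$, say in $U$. Then all vertices of $W$ lie in the region between them and are adjacent to both its rungs, contrary to~\eqref{eq one}. So we may assume
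\[ S\subseteq F_{-1}\cup F_0. \]
In particular, if $u\in U$ and $w\in W$ lie in different regions, then both are adjacent to $c_0$.

The rung $c_2$ has no neighbor in $S$. Contracting the path $xc_2y$ and applying Lemma~\ref{lem class}, we get
\begin{equation}\label{eq pair}
|U_\alpha\cup W_\beta|\le3p+1 .
\end{equation}
If equality holds, then no rung is adjacent to all of $U_\alpha\cup W_\beta$, and every vertex of this set has at least two neighbors in it.

\begin{claim}\label{cl nest}
There are no distinct rungs $c,c'$ such that some region contains two vertices of $U\cap N(c)$ and some region contains two vertices of $W\cap N(c')$.
\end{claim}

\begin{claimproof}
Otherwise (P4) gives $u\in U$ inside a triangle $xcu'$ and $w\in W$ inside a triangle $yc'w'$, where $u'\in U$ and $w'\in W$. These triangles are disjoint and both separate $u$ from $w$, which is impossible.
\end{claimproof}

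\begin{claim}\label{cl pair}
If $|U_\alpha|\ge2$ and $|W_\beta|\ge2$, then $|A_\alpha\cup B_\beta|\le3p+3$.
\end{claim}

\begin{claimproof}
Let $E'=C\cap(A_\alpha\cup B_\beta)$. Each rung of $E'$ is joined by local paths to all of $U_\alpha$ or to all of $W_\beta$. So $E'\subseteq\{c_{-2},\dots,c_2\}$. Call a rung of $E'$ \textit{central} if it is neither the first nor the last rung of $E'$ in this list.

A central rung $c$ is adjacent to all of $U_\alpha$ or to all of $W_\beta$. For $c=c_{\pm1}$, this holds because $c_{\pm2}\in E'$. For $c=c_0$, suppose that $u\in U_\alpha$ and $w\in W_\beta$ are both non-adjacent to $c_0$. They lie in the same region, say $F_{-1}$. Then neither is joined by a local path to $c_1$ or $c_2$, although one of these rungs is in $E'$.

Suppose that there are two central rungs $c,c'$. By~\eqref{eq one}, we may assume $U_\alpha\subseteq N(c)$ and $W_\beta\subseteq N(c')$. By Claim~\ref{cl nest}, one of these sets, say $U_\alpha$, meets both regions. Then $c=c_0$ and $W_\beta\subseteq N(c_0)\cap N(c')$, contrary to~\eqref{eq one}. Hence $|E'|\le3$.

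By~\eqref{eq pair}, we are done unless $|E'|=3$ and $|U_\alpha\cup W_\beta|=3p+1$. In that case let $c$ be the central rung, say with $U_\alpha\subseteq N(c)$. If $U_\alpha$ meets both regions, then $c=c_0$ is adjacent to all of $U_\alpha\cup W_\beta$. Otherwise, order $U_\alpha$ as in (P4). Then $u_1$ has no neighbor in $U_\alpha\cup W_\beta$ other than possibly $u_2$. Both outcomes contradict equality in~\eqref{eq pair}.
\end{claimproof}

Let $i$ be the number of non-empty sets $U_\alpha$ and $j$ the number of non-empty sets $W_\beta$. By symmetry, assume $i\ge j$. Let $E$ be the set of rungs lying in some $A_\alpha$ with $U_\alpha\ne\emptyset$ or in some $B_\beta$ with $W_\beta\ne\emptyset$. Then $E\subseteq\{c_{-2},\dots,c_2\}$.

If $|E|=5$, then some non-empty set $U_\alpha$ or $W_\beta$ is joined to $c_2$ by local paths. Call it $X^+$, taking a set $U_\alpha$ when possible. Define $X^-$ in the same way for $c_{-2}$. By Lemma~\ref{lem ladder}(b),
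\[ X^+\subseteq F_0\cap N(c_1)\quad\text{and}\quad X^-\subseteq F_{-1}\cap N(c_{-1}). \]

\medskip
\noindent\textbf{\textit{Case 1: $i=p$.}} Here $E=C$, so $k=5$ and $X^+,X^-\subseteq U$. Every vertex of $W$ lies in a different region from $X^+$ or from $X^-$, so $W\subseteq N(c_0)$. The maximality of $k$ gives $|W|\le5$.

If $p\ge3$, then Lemma~\ref{lem disc} and the maximality of $k$ give $|A_\alpha|\le6$ for all $\alpha$. So $T\le6p+5\le3p^2$.

If $p=2$, then $U=X^+\cup X^-$. We have $|X^+|=1$. This follows from~\eqref{eq one} if $W$ meets $F_{-1}$, and from Claim~\ref{cl nest} otherwise. Similarly $|X^-|=1$, so $T\le5+2+5=12$.

\medskip
\noindent\textbf{\textit{Case 2: $i<p$.}} Pair each non-empty $W_\beta$ with a different non-empty $U_\alpha$. By~\eqref{eq pair} and Claim~\ref{cl 3p},
\begin{equation}\label{eq S}
|S|\le j(3p+1)+3p(i-j)=3pi+j .
\end{equation}
If $k=5$, this gives $T\le 5+(3p+1)(p-1)\le3p^2$. So let $k\ge6$. By Lemma~\ref{lem ladder}(c), we have $|C\setminus E|\le3(p-i)(p-j)$. It therefore suffices to prove
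\begin{equation}\label{eq goal}
|E|+|S|\le3pi+3j(p-i).
\end{equation}
Since $|E|\le5$, this follows from~\eqref{eq S} except in two situations, both with $i=p-1$.

The first is $j=2$ and $|E|=5$. Here some non-empty $U_\alpha$ and $W_\beta$ are both contained in $N(c_0)$. Indeed, if one of $X^+,X^-$ is in $U$ and the other is in $W$, take these two sets. If both are in $U$, then $W\subseteq N(c_0)$, and one of $X^+,X^-$ lies in a different region from some vertex of $W$, so it is contained in $N(c_0)$. The case where both are in $W$ is symmetric. For this pair, \eqref{eq pair} is strict. Using it in the pairing gives $|S|\le3pi+1$, and~\eqref{eq goal} follows.

The second is $j=1$, say $W=W_\beta$. If $|U_\alpha|\ge2$ for some $\alpha$, then Claims~\ref{cl 3p} and~\ref{cl pair} give $|E|+|S|\le(3p+3)+3p(i-1)$, which is~\eqref{eq goal}. Otherwise $i=|U|\ge2$, and $|E|+|S|\le5+i+3p\le3pi+3$.
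\end{proof}

It remains to treat the case where no two vertices have many common neighbors in $R$. Here the types are needed only at the beginning of the proof.

\begin{lemma}\label{lem few}
If any two vertices of $G$ have at most four common neighbors in $R$, then $|R|\le3p^2+2$.
\end{lemma}

\begin{proof}
Suppose that $G$ is a counterexample, so that $|R|\ge3p^2+3\ge15$.

\begin{claim}\label{cl degree}
Every vertex has at most $\min\{6p,|R|-5\}$ neighbors in $R$.
\end{claim}

\begin{claimproof}
By Lemma~\ref{lem disc}, a vertex $x$ has at most six neighbors of each type in $R$. This proves the claim for $p\ge3$. Let $p=2$, and suppose that $x$ has at least 11 neighbors in $R$. They split by type into sets $X$ and $Y$ with $|X|=6$ and $|Y|\ge5$, and $X$ is as in Lemma~\ref{lem disc}(b).

For each edge $aa'$ of the 6-cycle on $X$, call the side of $xaa'$ which avoids $X$ a \textit{sector}. Every vertex of $Y$ lies in a sector. Each vertex of $X$ has two neighbors in $X$, and hence at most two in $Y$. Two vertices of $Y$ in different sectors have a common neighbor in $X$, lying on the boundary of both sectors. So if $Y$ meets more than one sector, it meets exactly two and lies in the neighborhood of one vertex of $X$. This is impossible, so $Y$ lies in a single sector, bounded by $xaa'$ say.

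As $|R|\ge15$, there is $b\in R\setminus N[x]$. If $b$ is in this sector, then $aa'$ dominates $X$, which is false. Otherwise $Y\subseteq N(a)\cup N(a')$, so $|Y|\le4$, a contradiction.
\end{claimproof}

Keeping $R$ fixed, choose the counterexample $G$ with as few vertices as possible and, subject to this, with as many edges inside $R$ as possible.

\begin{claim}\label{cl helper}
Every vertex $h\notin R$ has at least three neighbors in $R$. Any two of them which are consecutive in their cyclic order around $h$ are adjacent.
\end{claim}

\begin{claimproof}
If $h$ has at most two neighbors in $R$, delete $h$, and join these neighbors if there are two and they are non-adjacent. If two consecutive neighbors $u,v\in R$ of $h$ are non-adjacent, delete the edges from $h$ to vertices outside $R$, and draw an edge $uv$ along the path $uhv$. Give the new edge any type.

In both cases $R$ is a relative clique of the new plane graph. By Claim~\ref{cl degree}, every vertex has at most $6p+1<|R|-1$ neighbors in $R$, so no vertex dominates $R$. By Lemma~\ref{lem many}, no two vertices have five common neighbors in $R$. So the new graph is a counterexample, contrary to the choice of $G$.
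\end{claimproof}

The next three claims show that short cycles cut off very little of $R$.

\begin{claim}\label{cl linear}
Suppose that $\{x,y\}$ dominates $R$. Let $U=R\setminus(N[y]\cup\{x\})$ and $W=R\setminus(N[x]\cup\{y\})$. Then $x$ and $y$ are non-adjacent, and each of their common neighbors has a neighbor in $U\cup W$.
\end{claim}

\begin{claimproof}
Otherwise there is a short $x$--$y$ path $\Pi$ which is avoided by all short paths between $U$ and $W$. Let $r=|U|$ and $s=|W|$, with $r\ge s$. Claim~\ref{cl degree} gives $s\ge3$. Also $r+s\ge|R|-6\ge9$, so $r\ge5$. Contract $\Pi$ to a vertex $o$. We can number $U$ and $W$ so that $u_1,\dots,u_r,w_1,\dots,w_s$ is their cyclic order around $o$. Call the vertices of $U\cup W$ other than $u_1,u_r,w_1,w_s$ \textit{inner}. We show that some vertex $z\ne o$ dominates $U\cup W$.

Suppose first that $w_1w_s$ is an edge. The triangle $ow_1w_s$ separates the inner vertices of $W$ from $U$. If all of them are adjacent to both $w_1$ and $w_s$, then $s=3$ by (P3). By Claim~\ref{cl degree}, $x$ and $y$ are then non-adjacent vertices of $R$. But in $G$ the triangle $yw_1w_3$ separates $w_2$ from $x$ and contains no neighbor of $x$, a contradiction. So some inner vertex of $W$ is adjacent to exactly one vertex $z$ of $\{w_1,w_s\}$, and hence $U\subseteq N(z)$. Both $ow_1w_s$ and $ou_1zu_r$ separate $u_2$ from each inner vertex of $W$. So these vertices are adjacent to $z$, and $z$ dominates $U\cup W$. The same argument applies if $u_1u_r$ is an edge, since $r>3$.

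Suppose now that neither edge exists. By (P2), short paths from $u_1$ to $w_1$ and from $u_r$ to $w_s$ meet. They can meet only in a common middle vertex $z$. By (P2) again, $u_1w_1$ and $u_rw_s$ are not edges. The cycle $ou_1zu_r$ separates each inner vertex of $U\setminus\{z\}$ from $w_1$ and $w_s$. So each such vertex is adjacent to $z$ or to both $u_1$ and $u_r$.

If some inner $u\in U\setminus\{z\}$ is adjacent to both $u_1$ and $u_r$, take another inner vertex of $U\setminus\{z\}$, which exists as $r\ge5$. It lies inside $ou_1u$ or $ouu_r$, so it satisfies neither alternative. Hence $U\subseteq N[z]$. Finally, both $ou_1zu_r$ and $ow_1zw_s$ separate the inner vertices of $U\setminus\{z\}$ from those of $W\setminus\{z\}$. Hence $W\subseteq N[z]$.

Now $|U\setminus\{z\}|\le4$ and $|W\setminus\{z\}|\le4$. This forces $r=5$, $z\in U$, $s=4$ and $x,y\in R$. The vertex $y$ is not adjacent to $z$. It is not adjacent to $x$ either, as $x$ would be a fifth common neighbor of $y$ and $z$. Apply Lemma~\ref{lem ladder}(b) to $y$ and the ladder with poles $x,z$ and rungs $U\setminus\{z\}$. It shows that $y$ has a neighbor in $U$, a contradiction.
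\end{claimproof}

The \textit{trace} of a vertex on a cycle is the set of its neighbors on that cycle. Two vertices of $R$ separated by the cycle have intersecting traces.

\begin{claim}\label{cl triangle}
If both sides of a triangle meet $R$, then one side contains exactly one vertex of $R$, and this vertex is adjacent to the whole triangle. Moreover, each vertex of the triangle is, by itself, the trace of a vertex of $R$ on the other side.
\end{claim}

\begin{claimproof}
By Claim~\ref{cl linear}, no edge dominates $R$. So each of the three singletons is the trace of a vertex of $R$ off the triangle. These three vertices lie on the same side. Every vertex of $R$ on the opposite side is adjacent to the whole triangle, and by (P3) there is only one.
\end{claimproof}

\begin{claim}\label{cl square}
Every $4$-cycle has a side containing at most one vertex of $R$.
\end{claim}

\begin{claimproof}
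Let $I$ and $O$ be the parts of $R$ on the two sides of a cycle $c_1c_2c_3c_4$, and suppose $|I|,|O|\ge2$. Call $\{c_1,c_3\}$ and $\{c_2,c_4\}$ the \textit{diagonals}. No edge dominates $R$. So for each edge $c_ic_j$ of the cycle there is $t_{ij}\in I\cup O$ whose trace is contained in $\{c_i,c_j\}$. The vertices $t_{12},t_{34}$ lie on the same side, say in $O$. The vertices $t_{23},t_{41}$ also lie on the same side as each other.

Suppose $t_{23},t_{41}\in I$. Then each $t_{ij}$ has trace exactly $\{c_i,c_j\}$. The trace of a vertex of $O$ contains $\{c_1,c_2\}$, $\{c_3,c_4\}$ or a diagonal. By (P4) and Claim~\ref{cl triangle}, there are at most two vertices of each of the first two kinds. A vertex of the third kind is the middle vertex of every short path from $t_{12}$ to $t_{34}$, so there is at most one. Thus $|O|\le5$, and similarly $|I|\le5$. This gives $|R|\le14$, a contradiction.

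So all four vertices $t_{ij}$ are in $O$. The trace of every vertex of $I$ meets each edge of the cycle, and hence contains a diagonal. By planarity, they all contain the same one, say $\{x,y\}=\{c_1,c_3\}$ with $x=c_1$. A vertex of $I$ is then a common neighbor of $x$ and $y$ with no neighbor in $O$. By Claim~\ref{cl linear}, $\{x,y\}$ does not dominate $R$. So some $z\in O$ is adjacent to neither $x$ nor $y$.

Every vertex of $I$ is adjacent to $c_2$ or $c_4$. By (P3), $I$ consists of two vertices, with traces $\{x,y,c_2\}$ and $\{x,y,c_4\}$. It follows that $z$ is adjacent to $c_2$ and $c_4$, that $t_{12},t_{41}\in N(x)$, and that $t_{23},t_{34}\in N(y)$. The path $c_2zc_4$ cuts the side containing $O$ into two parts, one incident with $x$ and one with $y$.

Let $v\in O$ lie in the part incident with $x$. It is not adjacent to both $c_2$ and $c_4$, since otherwise a short path from $t_{12}$ to $t_{34}$ would have to meet both $c_2vc_4$ and $c_2zc_4$. By symmetry, say that $v$ is not adjacent to $c_2$. Then $v$ is adjacent to $x$, in order to reach the vertex with trace $\{x,y,c_2\}$. It is also adjacent to $z$, in order to reach $t_{23}$.

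Thus this part and $\{c_2,c_4\}$ together contain at most four vertices of $R$, as these are all common neighbors of $x$ and $z$. Similarly, the other part contains at most four. Counting also $x,y,z$ and $I$, we get $|R|\le13$, a contradiction.
\end{claimproof}

Call a vertex of $R$ \textit{hidden} if it is the only vertex of $R$ on one side of some triangle.

\begin{claim}\label{cl hidden}
A vertex with at least five neighbors in $R$ has at most one hidden neighbor.
\end{claim}

\begin{claimproof}
Suppose that such a vertex $x$ has hidden neighbors $r,r'$, with triangles $\Delta,\Delta'$. By its degree, $x$ lies on both triangles. If $r'$ were on $\Delta$, then by Claim~\ref{cl triangle} it would have neighbors in $R$ on both sides of $\Delta$. This is impossible, because the neighbors of $r'$ in $R$ lie on $\Delta'$ and so are pairwise adjacent. Similarly $r$ is not on $\Delta'$. Hence the side of $\Delta$ containing $r$ and the side of $\Delta'$ containing $r'$ are disjoint. By Claim~\ref{cl square}, the triangles share no edge. So we can write $\Delta=xaa'$ and $\Delta'=xee'$, with $a,r,a',e,r',e'$ distinct and in this cyclic order around $x$.

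Every vertex of $R\setminus N[x]$ has a neighbor in $\{a,a'\}$ and a neighbor in $\{e,e'\}$. Contracting $aa'$ and $ee'$ gives a ladder with rungs $x,b_1,\dots,b_t$ in cyclic order, where $\{b_1,\dots,b_t\}=R\setminus N[x]$. Claim~\ref{cl degree} gives $t\ge4$.

In $G$, take a 4-cycle through $x$, a vertex of $\{a,a'\}$, $b_2$ and a vertex of $\{e,e'\}$. It separates $b_1$ from $b_3$ and $b_4$. By Claim~\ref{cl square}, $b_1$ is the only vertex of $R$ on its side. As this side contains neither $r$ nor $r'$, the cycle passes through $a'xe$ or through $e'xa$. The same holds for the corresponding cycle through $b_{t-1}$, which has $b_t$ alone on one side.

If the two cycles used the same one of the paths $a'xe$ and $e'xa$, then one of these two sides would contain the other, which is impossible. So the cycles share only $x$. Both separate $b_1$ from $b_t$, and $b_1\notin N(x)$, a contradiction.
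\end{claimproof}

\begin{claim}\label{cl six}
Some vertex has at least six non-hidden neighbors in $R$.
\end{claim}

\begin{claimproof}
Suppose first that there is a hidden vertex $r$, and that $t$ vertices of its triangle are in $R$. If a vertex $h$ of the triangle is not in $R$, then Claim~\ref{cl helper}, applied to $h$, gives two neighbors of $r$ in $R$. These lie on the triangle, so $t\ge2$ in any case. The triangle dominates $R$, and $r$ is adjacent to all three of its vertices. So their numbers of neighbors in $R$ add up to at least $(|R|-t-1)+3+2t\ge19$. One of them has at least seven, and we apply Claim~\ref{cl hidden}.

Suppose now that no vertex is hidden and that every vertex has at most five neighbors in $R$. By Claim~\ref{cl helper}, any two vertices of $R$ with a common neighbor outside $R$ are at distance at most 2 in $G[R]$. So $G[R]$ has diameter~2, and Theorem~\ref{th gh} gives $|R|\le12$, a contradiction.
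\end{claimproof}

Let $x$ be given by Claim~\ref{cl six}. Let $A=\{a_0,\dots,a_{d-1}\}$ be the set of its non-hidden neighbors in $R$, in cyclic order, with $d\ge6$. We need two properties of $A$.
\begin{enumerate}[(A1)]
\item Two vertices of $A$ are adjacent only if they are consecutive.
\item For every $z\ne x$, the set $N[z]\cap A$ lies within three consecutive vertices of $A$.
\end{enumerate}
An edge violating (A1) would hide a vertex of $A$, by Claim~\ref{cl triangle}. For $z\in A$, (A2) follows from (A1). For $z\notin A$, Claim~\ref{cl square} shows that any two neighbors of $z$ in $A$ are at cyclic distance at most~2. This gives (A2), unless $d=6$ and $z$ has three alternate neighbors in $A$. In that case, Claim~\ref{cl square} shows that each of the three regions of the ladder with poles $x,z$ and these three rungs contains at most one vertex of $R$. Then $|R|\le8$, a contradiction.

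Let $B=R\setminus N[x]$. By Claim~\ref{cl degree}, $|B|\ge4$, and $x\in R$ if $|B|=4$. If $B$ induced a complete graph, it would be a $K_4$. One of its triangles would then separate the fourth vertex from $x\in R$, although $x$ has no neighbor on it. So there are non-adjacent vertices $b,b'\in B$.

If $b$ and $b'$ have at least two common neighbors, consider the ladder with poles $b,b'$ and all their common neighbors as rungs. Let $z_1,z_2$ be the rungs bounding the region containing $x$. Every vertex of $A$ lies in this region or equals $z_1$ or $z_2$. So every vertex of $A$ dominated by a common neighbor of $b,b'$ is dominated by $z_1$ or $z_2$. Partition the set of these vertices into sets $A_1\subseteq N[z_1]$ and $A_2\subseteq N[z_2]$, putting $z_i$ in $A_i$ if $z_i\in A$. If $b,b'$ have fewer than two common neighbors, define $A_1$ in the same way from the only one, if it exists, and let the remaining sets be empty.

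\begin{claim}\label{cl triple}
Among any three pairwise non-consecutive vertices of $A$, two belong to the same set $A_i$.
\end{claim}

\begin{claimproof}
Suppose not. We construct a $K_{3,3}$-minor with $x,b,b'$ on one side and the three given vertices on the other. Let $a$ be one of the three. If $a\in A_i$, take $\{a,z_i\}$ as its branch set. Otherwise take $\{a\}$, and add the middle vertices, if any, of short paths from $a$ to $b$ and to $b'$ to the branch sets of $b$ and $b'$, respectively.

None of these middle vertices is a common neighbor of $b$ and $b'$. None is $x$, $b$ or $b'$, and by (A1) none is one of the three given vertices. So the branch sets are disjoint, contrary to planarity.
\end{claimproof}

By (A2), each $A_i$ contains at most one non-consecutive pair, and this pair is at cyclic distance~2. If $d\ge7$, such a pair lies in only two of the $d$ triples $\{a_l,a_{l+2},a_{l+4}\}$. This contradicts Claim~\ref{cl triple}, so $d=6$.

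By Claim~\ref{cl triple}, we may assume that $a_0,a_2\in A_1$ and that $A_2$ contains two of $a_1,a_3,a_5$. If $a_1,a_3\in A_2$, then the paths $a_0z_1a_2$ and $a_1z_2a_3$ are disjoint by the choice of $A_1$ and $A_2$, contrary to (P2). The pair $a_1,a_5$ is excluded in the same way. Hence $a_3,a_5\in A_2$.

Consider the plane subgraph formed by the six paths
\[ xa_0z_1,\quad xa_2z_1,\quad xa_3z_2,\quad xa_5z_2,\quad z_1bz_2,\quad z_1b'z_2 . \]
After exchanging $b$ and $b'$ if necessary, its faces are bounded by
\[ xa_0z_1a_2,\quad xa_3z_2a_5,\quad z_1bz_2b',\quad xa_2z_1bz_2a_3,\quad xa_0z_1b'z_2a_5 . \]
The first face contains no vertex of $B$, since by (A1) and (A2) the only neighbor of $a_4$ on its boundary is $x$. Similarly, the second contains none. The third contains at most one vertex of $R$, by Claim~\ref{cl square}.

A vertex of $B$ in the fourth face is joined by short paths to $a_0$ and $a_5$. By (A1) and (A2), and since $b$ shares no face with $a_0$ or $a_5$, their middle vertices are $z_1$ and $z_2$, respectively. The fifth face is symmetric.

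Thus all vertices of $B\setminus\{z_1,z_2\}$, with at most one exception, are common neighbors of $z_1$ and $z_2$. There are at most three such common neighbors in $B$. Indeed, four of them would form a ladder in which the boundary of the region containing $x$ separates $a_0,a_2$ from two rungs, contrary to Claim~\ref{cl square}. Therefore $|B|\le6$. By Claim~\ref{cl hidden}, $x$ has at most seven neighbors in $R$. So $|R|\le1+7+6=14$, which is the final contradiction.
\end{proof}

Lemmas~\ref{lem many} and~\ref{lem few} together prove Theorem~\ref{th dom}. \hfill$\square$

\section{Proof of Theorem~\ref{th max}}\label{sec max}

A standard graph has $1+p+3p^2$ vertices. Deleting $x$ leaves a disjoint union of subgraphs of fans, which is outerplanar, so the graph is planar. Two non-adjacent vertices see each other through $x$, through some $z_\alpha$, or along some $T_{\alpha\beta}$. So a standard graph is an absolute clique, which gives the lower bound.

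Now let $R$ be a relative clique of a planar $(n,m)$-graph $G$ with $|R|\ge3p^2+p+1$. Since $p\ge2$, Theorem~\ref{th dom} gives a vertex $x$ with $R\subseteq N[x]$. The neighbors of $x$ in $R$ of a given type form a relative clique of $G-x$. By Lemma~\ref{lem class}(a), there are at most $3p+1$ of them. Hence $|R|=3p^2+p+1$, the vertex $x$ is in $R$, and every type $\alpha$ occurs exactly $3p+1$ times. Lemma~\ref{lem class}(b) now provides the vertices $z_\alpha$ and the paths $T_{\alpha\beta}$ of a standard spanning subgraph of $G[R]$.

Corollary~\ref{cor} is the case $(n,m)=(1,0)$. \hfill$\square$

\section{Conclusion}\label{sec conclusion}

For every $(n,m)$ with $2n+m\ge2$, the absolute and relative clique numbers of the family of planar graphs are equal, and they are attained by the same configurations. In the oriented case both are 15. Since some oriented planar graph needs 18 colors~\cite{marshall}, the oriented chromatic number of the family is strictly larger than its relative clique number.

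Our arguments rely on the fact that every cycle separates the sphere, so they do not carry over directly to other surfaces.

\begin{question}
Do the absolute and relative clique numbers of $(n,m)$-graphs also coincide for the family of graphs embeddable in a fixed surface?
\end{question}

\end{document}
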